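\documentclass[a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand\calb{\mathcal{B}}
\newcommand\calc{\mathcal{C}}
\newcommand\cald{\mathcal{D}}
\newcommand\cale{\mathcal{E}}
\newcommand\id{\mathrm{id}}
\newcommand\one{\mathbf{1}}
\newcommand\ev{\mathrm{ev}}
\newcommand\coev{\mathrm{coev}}
\newcommand\cst{\mathcal{C}^{\mathrm{st}}}
\newcommand\ZZ{\mathrm{Z}^G_\Gamma}
\newcommand\trhd{\mathbin{\tilde{\rhd}}}

\title{A short proof that the crossed center is braided}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
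\maketitle

\begin{abstract}
Oikawa proved that the crossed center of a non-singular $(G,\Gamma)$-crossed pivotal tensor category is a $(G\bowtie\Gamma,G\times\Gamma)$-braided pivotal tensor category. We give a short self-contained proof. The group $G\bowtie\Gamma$ acts on a 2-category whose objects are the elements of $\Gamma$, and the crossed center is equivalent to the category of pseudonatural transformations from elements of $\Gamma$ to elements of $G$. In this description the action is whiskering and the braiding is the interchanger.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{braiding} is the form that commutativity takes in a tensor category, and the Drinfeld center is the standard way to produce one. In the presence of a symmetry group, the appropriate notion is Turaev's \emph{crossed braiding} \cite{Tur}, which underlies three-dimensional homotopy quantum field theory. There a single group both grades the category and acts on it. Natale \cite{Nat} separated these two roles. In a \emph{$(G,\Gamma)$-crossed} category, $\Gamma$ grades, $G$ acts, and the two groups form a matched pair.

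Crossed braidings also come from centers. Starting from a grading, one has the graded center of Gelaki, Naidu and Nikshych \cite{GNN} for fusion categories, and of Turaev and Virelizier \cite{TV} for non-singular pivotal categories. Starting from an action, one has the equivariant center of Bernaschini, Galindo and Mombelli \cite{BGM}. Oikawa \cite{Oik} combined them into the \emph{crossed center} $\ZZ(\calc)$. His main result \cite[Theorem 4.8]{Oik} says that $\ZZ(\calc)$ is a $(G\bowtie\Gamma,G\times\Gamma)$-braided pivotal tensor category whenever $\calc$ is a non-singular $(G,\Gamma)$-crossed pivotal tensor category.

The only earlier proof known to us is the original one. After establishing a coherence theorem, it constructs actions of $G$ and $\Gamma$ separately, the second by adapting the graphical arguments of \cite[Lemmata 4.2--4.5]{TV}. It then glues the two actions by isomorphisms subject to six compatibility conditions, and checks the braiding axioms by a graphical calculation with the chosen retracts.

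Here we prove the same theorem by letting the whole group $H=G\bowtie\Gamma$ act \emph{before} taking the center. It acts on a 2-category $\calb$ whose objects are the elements of $\Gamma$ and whose hom-categories are the homogeneous components of $\calc$. We show that
\[
\ZZ(\calc)_{(g,t)}\simeq\{\text{pseudonatural transformations from } t\colon\calb\to\calb \text{ to } g\colon\calb\to\calb\}.
\]
On the right-hand side, the product is horizontal composition, the action of $H$ is whiskering, and the braiding is the interchanger. All the structure isomorphisms of the crossed action are identities, so there is nothing to glue. Non-singularity is needed only to prove the equivalence, and no retract or dimension appears in the verification of an axiom. We use no result of \cite{Oik} or \cite{TV}, only textbook facts on matched pairs and monoidal categories.

Several ideas come from earlier work. Pseudonatural transformations between the 2-functors of a group action were used to construct crossed braidings in Turaev's sense in \cite[Section 6]{BGM}. Jones, Penneys and Reutter \cite{JPR} identified such braidings with interchangers in general. For fusion categories, Lemma \ref{lem:module} appears in the proof of \cite[Proposition 3.1]{GNN}, with a different argument; the use of split idempotents in the non-singular case goes back to \cite{TV}. Proposition \ref{prop:restriction} is a twisted analogue of the fact that an indecomposable multitensor category has the same center as its diagonal components (see \cite{KZ}). Duals and pivotal structures for pseudonatural transformations were treated by Verdon \cite[Section 4]{Ver}, and we reprove the part we need. What we add is the action of $H$ on $\calb$ and the resulting description of the crossed center.

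Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:coherence} reduces the problem to strict categories. Section \ref{sec:center} establishes the description above and deduces the theorem (Theorem \ref{thm:main}).

\section{Preliminaries}\label{sec:prelim}

Our definitions are those of \cite{Nat}, in the conventions of \cite{Oik}. Groups may be infinite. A \emph{tensor category} over a field is a locally finite linear abelian rigid monoidal category with bilinear product and one-dimensional $\operatorname{End}(\one)$. Its product is biexact \cite[Proposition 4.2.1]{EGNO}. We write $\lambda\mu$ for the product of two objects and suppress associativity and unit constraints.

Let $\calc=\bigoplus_{s\in\Gamma}\calc_s$ be a monoidal category graded by a group $\Gamma$, so that $\calc_s\otimes\calc_t\subset\calc_{st}$. Additive functors and natural transformations are determined by their restrictions to the components. We therefore work throughout with the disjoint union of the components. Thus every object $\lambda$ comes with a degree $\partial\lambda$, and morphisms join objects of equal degree.

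Subgroups $G,\Gamma$ of a group $H$ form an \emph{exact factorization} if $H=G\Gamma$ and $G\cap\Gamma=\{e\}$. Equivalently, any two cosets $Gx$ and $\Gamma y$ have exactly one common element. For $g\in G$ and $s\in\Gamma$, there are then unique elements $g\rhd_1s\in\Gamma$ and $s\rhd_2g\in G$ with
\begin{equation}\label{eq:factor}
g\rhd_1s=(s\rhd_2g)\,s\,g^{-1}.
\end{equation}
The operations $\rhd_1,\rhd_2$ are left actions on sets, they fix $e$, and they satisfy
\begin{equation}\label{eq:matched}
g\rhd_1(st)=((t\rhd_2g)\rhd_1s)(g\rhd_1t),\qquad
s\rhd_2(gh)=((h\rhd_1s)\rhd_2g)(s\rhd_2h).
\end{equation}
Two groups with such actions form a \emph{matched pair}. Every matched pair arises in this way from its Zappa--Sz\'ep product $H=G\bowtie\Gamma$ \cite[Section IX.1]{Kas}.

\begin{definition}
A \emph{$(G,\Gamma)$-crossed monoidal category} is a $\Gamma$-graded monoidal category $\calc$ with the following data. First, $G$ acts on the underlying linear category by functors $\lambda\mapsto{}^g\lambda$ with $\partial({}^g\lambda)=g\rhd_1\partial\lambda$. The action includes associative and unital natural isomorphisms $\chi_{g,h}\colon{}^g({}^h\lambda)\to{}^{gh}\lambda$ and $\iota\colon\lambda\to{}^e\lambda$. Second, there are natural isomorphisms
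\[
J^g_{\lambda,\mu}\colon{}^{\partial\mu\rhd_2g}\lambda\;{}^g\mu\to{}^g(\lambda\mu),\qquad \varphi^g\colon\one\to{}^g\one .
\]
Omitting the indices that are forced by sources and targets, we require
\begin{gather}
J^g_{\lambda\mu,\nu}(J_{\lambda,\mu}\otimes\id)=J^g_{\lambda,\mu\nu}(\id\otimes J^g_{\mu,\nu}),\qquad
J^g_{\one,\mu}(\varphi\otimes\id)=\id=J^g_{\mu,\one}(\id\otimes\varphi^g),\tag{C1}\\
\chi_{g,h}\circ{}^gJ^h\circ J^g=J^{gh}\circ(\chi\otimes\chi_{g,h}),\qquad
\iota_{\lambda\mu}=J^e\circ(\iota_\lambda\otimes\iota_\mu),\tag{C2}\\
\chi_{g,h}\circ{}^g\varphi^h\circ\varphi^g=\varphi^{gh},\qquad \iota_\one=\varphi^e.\tag{C3}
\end{gather}
We call $\calc$ \emph{strict} if it is strict monoidal and $\chi,\iota,J,\varphi$ are identities.
\end{definition}

\begin{definition}
A \emph{braiding} on the matched pair $(G,\Gamma)$ consists of homomorphisms $\phi,\psi\colon\Gamma\to G$ satisfying, for all $g\in G$ and $s,t\in\Gamma$,
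\begin{gather}
(\phi(s)\rhd_1t)s=(\psi(t)\rhd_1s)t,\tag{M1}\\
(s\rhd_2g)\phi(s)=\phi(g\rhd_1s)g,\qquad (s\rhd_2g)\psi(s)=\psi(g\rhd_1s)g,\tag{M2}\\
s\rhd_2\phi(t)=\phi(\psi(s)\rhd_1t),\qquad s\rhd_2\psi(t)=\psi(\phi(s)\rhd_1t).\tag{M3}
\end{gather}
Given these, a crossed monoidal category is \emph{$(G,\Gamma)$-braided} if it is equipped with natural isomorphisms $b_{\lambda,\mu}\colon{}^{\phi(\partial\mu)}\lambda\;\mu\to{}^{\psi(\partial\lambda)}\mu\;\lambda$ satisfying
\begin{align}
{}^gb_{\lambda,\mu}\circ J^g\circ(\chi^{-1}\chi\otimes\id)&=J^g\circ(\chi^{-1}\chi\otimes\id)\circ b_{{}^g\lambda,{}^g\mu},\tag{B1}\\
b_{\lambda\mu,\nu}(J\otimes\id)&=(\chi\otimes\id)(b_{\lambda,{}^{\psi(\partial\mu)}\nu}\otimes\id)(\id\otimes b_{\mu,\nu}),\tag{B2}\\
b_{\lambda,\mu\nu}(\chi\otimes\id)&=(J\otimes\id)(\id\otimes b_{\lambda,\nu})(b_{{}^{\phi(\partial\nu)}\lambda,\mu}\otimes\id).\tag{B3}
\end{align}
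By (M2) and (M3), the two sides of each equation have the same source and target.
\end{definition}

A left dual $\lambda^\vee$ comes with maps $\ev_\lambda\colon\lambda^\vee\lambda\to\one$ and $\coev_\lambda\colon\one\to\lambda\lambda^\vee$. We identify any two left duals of an object through the unique isomorphism that respects their evaluations. A \emph{pivotal structure} is a monoidal natural isomorphism $\delta_\lambda\colon\lambda\to\lambda^{\vee\vee}$.

In a crossed category, acting on the zigzag identities shows that ${}^{\partial\lambda\rhd_2g}(\lambda^\vee)$ is a left dual of ${}^g\lambda$, with evaluation $(\varphi^g)^{-1}\circ{}^g\ev_\lambda\circ J^g$. This identifies ${}^g(\lambda^{\vee\vee})$ with $({}^g\lambda)^{\vee\vee}$. A \emph{crossed pivotal} category is a rigid crossed category with a pivotal structure such that
\begin{equation}\label{eq:pivotal}
{}^g\delta_\lambda=\delta_{{}^g\lambda}.
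\end{equation}
It is \emph{non-singular} if each $\calc_s$ contains an object $\zeta$ of nonzero dimension. Since the dimension is a composite $\one\to\zeta\zeta^\vee\to\one$, in a tensor category we can rescale to obtain morphisms
\begin{equation}\label{eq:retract}
i\colon\one\to\zeta\zeta^\vee,\qquad \pi\colon\zeta\zeta^\vee\to\one,\qquad \pi i=\id .
\end{equation}
Left and right dimensions give the same notion of non-singularity, because duality exchanges them.

\section{Coherence for crossed monoidal categories}\label{sec:coherence}

Crossed categories can be strictified \cite[Theorem 3.8]{Oik}; the case of a group action is due to Galindo \cite{Gal}. Mac Lane's category of words \cite[Section XI.3]{Mac} gives a quick proof, once each letter is allowed to carry an element of $G$.

\begin{lemma}\label{lem:strict}
For every $(G,\Gamma)$-crossed monoidal category $\calc$ there are a strict one $\cst$, a degree-preserving linear monoidal equivalence $|\cdot|\colon\cst\to\calc$, and natural isomorphisms $\kappa_{g,w}\colon|{}^gw|\to{}^g|w|$ under which $\chi,\iota,J,\varphi$ correspond to identities.
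\end{lemma}

\begin{proof}
The objects of $\cst$ are the words $w=(g_1,\lambda_1)\cdots(g_n,\lambda_n)$ with $n\ge0$, $g_j\in G$ and $\lambda_j\in\calc$. Put $|w|={}^{g_1}\lambda_1\cdots{}^{g_n}\lambda_n$ and $\partial w=\partial|w|$, and let the morphisms $w\to w'$ be the morphisms $|w|\to|w'|$. Concatenation makes $\cst$ strict monoidal and $|\cdot|$ a monoidal equivalence. Define
\begin{align*}
{}^g\emptyset&=\emptyset, & {}^g(h,\lambda)&=(gh,\lambda), & {}^g(ww')&={}^{\partial w'\rhd_2g}w\;{}^gw',\\
\kappa_{g,\emptyset}&=\varphi^g, & \kappa_{g,(h,\lambda)}&=\chi_{g,h}^{-1}, & \kappa_{g,ww'}&=J^g\circ(\kappa_{\partial w'\rhd_2g,w}\otimes\kappa_{g,w'}).
\end{align*}
The last column does not depend on how a word is split, since $\rhd_2$ is an action and (C1) holds. Write $\ell(g,h,w)=\chi_{g,h}\circ{}^g\kappa_{h,w}\circ\kappa_{g,{}^hw}$. We claim that
\begin{equation}\label{eq:kappa}
{}^g({}^hw)={}^{gh}w,\qquad \ell(g,h,w)=\kappa_{gh,w},\qquad {}^ew=w,\qquad \kappa_{e,w}=\iota .
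\end{equation}
For the empty word this is (C3). For one letter it is the associativity and unitality of $\chi$. For a product $ww'$, put $h'=\partial w'\rhd_2h$ and $g'=(h\rhd_1\partial w')\rhd_2g$, so that $g'h'=\partial w'\rhd_2gh$ by \eqref{eq:matched}. Then ${}^g({}^h(ww'))={}^{g'}({}^{h'}w)\,{}^g({}^hw')$, and the naturality of $J^g$ together with (C2) gives
\[
\ell(g,h,ww')=J^{gh}\circ\bigl(\ell(g',h',w)\otimes\ell(g,h,w')\bigr).
\]
The first two equations of \eqref{eq:kappa} follow by induction. So do the last two, by the second half of (C2).

Let $g$ send $f\colon w\to w'$ to $\kappa_{g,w'}^{-1}\circ{}^gf\circ\kappa_{g,w}$. This is a strict action by \eqref{eq:kappa} and the naturality of $\chi$ and $\iota$. The rule for ${}^g(ww')$ holds for morphisms too, by the naturality of $J^g$. The last assertion of the lemma consists of \eqref{eq:kappa} and the formulas for $\kappa_{g,\emptyset}$ and $\kappa_{g,ww'}$.
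\end{proof}

We also record the usual transport of structure.

\begin{lemma}\label{lem:transport}
Let $V\colon\cald\to\cald'$ be a degree-preserving linear monoidal equivalence of $\Gamma$-graded categories. A $(G,\Gamma)$-braided pivotal structure on $\cald'$ induces one on $\cald$.
\end{lemma}

\begin{proof}
Choose objects ${}^g\lambda\in\cald$ and isomorphisms $V({}^g\lambda)\cong{}^gV(\lambda)$. Let $E$ be an expression formed from objects of $\cald$ by means of the product, the unit and the action, and let $E'$ be the same expression in their images. Our choices and the monoidal structure of $V$ give an isomorphism $V(E)\cong E'$, and hence bijections $\operatorname{Hom}(E_1,E_2)\cong\operatorname{Hom}(E_1',E_2')$.

Define the action on morphisms, and $\chi,\iota,J,\varphi,b$, as the preimages of their counterparts in $\cald'$. The bijections then respect composition, products and the action. By naturality, they also match the structure isomorphisms at compound expressions. They preserve and reflect dualities, so $\delta$ is transported in the same way. Each axiom for $\cald$, including \eqref{eq:pivotal}, is thus equivalent to the same axiom for $\cald'$.
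\end{proof}

\section{Crossed center}\label{sec:center}

Fix a non-singular $(G,\Gamma)$-crossed pivotal tensor category $\calc$. Put $H=G\bowtie\Gamma$ and $K=G\times\Gamma$.

\begin{definition}[{\cite[Section 4]{Oik}}]\label{def:center}
The \emph{crossed center} $\ZZ(\calc)$ is the following $K$-graded monoidal category. An object of degree $(g,t)$ is an object $\lambda\in\calc_t$ with a \emph{half-braiding}, that is, natural isomorphisms $\beta_\omega\colon\lambda\omega\to{}^g\omega\,\lambda$ for $\omega\in\calc_e$ such that
\[
\beta_{\omega\omega'}=(J^g\otimes\id)(\id\otimes\beta_{\omega'})(\beta_\omega\otimes\id).
\]
Morphisms are the morphisms of $\calc$ that commute with half-braidings. The unit is $(\one,\iota)$. The product of $(\lambda,\beta)$ with an object $(\mu,\beta')$ of degree $(h,u)$ is $\lambda\mu$, with half-braiding $(\chi_{g,h}\otimes\id)(\beta_{{}^h\omega}\otimes\id)(\id\otimes\beta'_\omega)$.
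\end{definition}

The equivalence of Lemma \ref{lem:strict} preserves all the data in this definition. It therefore matches half-braidings on $w$ with half-braidings on $|w|$, and induces a degree-preserving monoidal equivalence $\ZZ(\cst)\simeq\ZZ(\calc)$. The pivotal structure and properties \eqref{eq:pivotal} and \eqref{eq:retract} pass to $\cst$ as well. In view of Lemma \ref{lem:transport}, \emph{we assume from now on that $\calc$ is strict}.

We begin with the groups. Regard $K$ as a subgroup of $H\times H$. For $a=(g,t)\in K$ and $y\in H$, let $x$ be the common element of $Gyg^{-1}$ and $\Gamma yt^{-1}$, and put
\[
a\trhd_2y=x,\qquad y\trhd_1a=(xgy^{-1},xty^{-1})\in K,\qquad \phi(a)=t,\qquad \psi(a)=g.
\]

\begin{lemma}\label{lem:groups}
These data make $(H,K)$ a braided matched pair.
\end{lemma}

\begin{proof}
The diagonal copy of $H$ and the subgroup $K$ form an exact factorization of $H\times H$, since for all $z,z'\in H$ there is exactly one $x$ with $(xz,xz')\in K$. Our formulas are \eqref{eq:factor} for this factorization, so $(H,K)$ is a matched pair. The two coordinates of the formula for $y\trhd_1a$ are (M2).

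Let $a=(g,t)$ and $a'=(h,u)$. Put $p=g\rhd_1u$ and $q=u\rhd_2g$, so that $pg=qu$. Then
\begin{equation}\label{eq:pq}
a\trhd_2u=p,\qquad u\trhd_1a=(q,ptu^{-1}),\qquad a'\trhd_2g=q,\qquad g\trhd_1a'=(qhg^{-1},p).
\end{equation}
This gives (M3). It also gives (M1), because $(u\trhd_1a)a'=(qh,pt)=(g\trhd_1a')a$.
\end{proof}

\begin{remark}
Formulas \eqref{eq:pq} determine the matched pair, and they are the formulas of \cite[Lemmata 4.5 and 4.6]{Oik}. Up to conventions, this pair also describes the double of a bicrossproduct Hopf algebra \cite{BM}. In \cite{Oik}, $\psi(g,t)$ is printed as $(g,t)$. This is a misprint for $(g,e)$: the printed map is a homomorphism only if $G$ and $\Gamma$ commute in $H$, and the braiding constructed there uses $(g,e)$.
\end{remark}

Let $\calb$ be the 2-category with set of objects $\Gamma$, hom-categories $\calb(s,s')=\calc_{s's^{-1}}$, and composition $\otimes$. For $x\in H$ and $s\in\Gamma$, define $x|_s\in G$ and $x\cdot s\in\Gamma$ by
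\[
x\cdot s=x|_s\;s\,x^{-1}.
\]
For a 1-cell $\nu\colon s\to s'$ put $x(\nu)={}^{x|_s}\nu$, and use the same formula for 2-cells.

\begin{lemma}\label{lem:action}
This is a strict action of $H$ on $\calb$ by strict 2-functors.
\end{lemma}

\begin{proof}
Let $\nu\colon s\to s'$ have degree $r=s's^{-1}$, and put $g=x|_s$. By \eqref{eq:factor},
\[
(r\rhd_2g)\,s'x^{-1}=(r\rhd_2g)\,rg^{-1}\;gsx^{-1}=(g\rhd_1r)(x\cdot s)\in\Gamma .
\]
Hence $x\cdot s'=(g\rhd_1r)(x\cdot s)$ and $x|_{s'}=r\rhd_2g$. The first equation says that $x(\nu)$ is a 1-cell $x\cdot s\to x\cdot s'$. The second gives $x(\mu\nu)={}^{r\rhd_2g}\mu\,{}^g\nu=x(\mu)x(\nu)$, and likewise for 2-cells. Also $x(\one)=\one$. Finally, $e$ acts trivially, and uniqueness of the factorization gives $(xy)\cdot s=x\cdot(y\cdot s)$ and $(xy)|_s=x|_{y\cdot s}\;y|_s$.
\end{proof}

We will use two special cases repeatedly. An element $t\in\Gamma$ sends $s$ to $st^{-1}$, and does not change the underlying objects and morphisms of $\calc$. An element $g\in G$ sends $s$ to $g\rhd_1s$, so it fixes $e$, and $g(\nu)={}^g\nu$ if $\nu$ has source $e$.

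\begin{definition}
Let $x,x'\in H$. A (pseudonatural) \emph{transformation} $X\colon x\Rightarrow x'$ consists of 1-cells $X_s\colon x\cdot s\to x'\cdot s$ for $s\in\Gamma$ and isomorphisms
\[
c_\nu=c^X_\nu\colon X_{s'}\,x(\nu)\to x'(\nu)\,X_s,
\]
natural in $\nu\colon s\to s'$, such that
\begin{equation}\label{eq:mult}
c_{\mu\nu}=(\id\otimes c_\nu)(c_\mu\otimes\id).
\end{equation}
This forces $c_\one=\id$. We write $c_{\nu,s}$ when the source $s$ of $\nu$ needs to be displayed. A \emph{morphism} $f\colon X\to Y$ of transformations $x\Rightarrow x'$ is a family $f_s\colon X_s\to Y_s$ with $c^Y_\nu(f_{s'}\otimes\id)=(\id\otimes f_s)c^X_\nu$.
\end{definition}

Transformations $X\colon x\Rightarrow x'$ and $X'\colon x'\Rightarrow x''$ have a composite $X'\circ X$. For $y,z\in H$ there is a whiskered transformation $yXz\colon yxz\Rightarrow yx'z$. They are given by
\begin{align*}
(X'\circ X)_s&=X'_sX_s, & c^{X'\circ X}_\nu&=(c^{X'}_\nu\otimes\id)(\id\otimes c^X_\nu),\\
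(yXz)_s&=y(X_{z\cdot s}), & c^{yXz}_\nu&=y(c^X_{z(\nu)}).
\end{align*}
The formulas on the left also apply to morphisms. Composition is strictly associative, and its units have all components equal to $\one$. By Lemma \ref{lem:action}, whiskering is a strict two-sided action of $H$ that preserves composites and units.

For $X\colon x\Rightarrow x'$ and $Y\colon y\Rightarrow y'$, define the horizontal composite and the \emph{interchanger} by
\[
X*Y=Xy'\circ xY,\qquad \Sigma_{X,Y}\colon X*Y\to x'Y\circ Xy,\qquad (\Sigma_{X,Y})_s=c^X_{Y_s}.
\]
By \eqref{eq:mult}, the condition for $\Sigma_{X,Y}$ to be a morphism reads
\[
(x'(c^Y_\nu)\otimes\id)\,c^X_{Y_{s'}y(\nu)}=c^X_{y'(\nu)Y_s}\,(\id\otimes x(c^Y_\nu)),
\]
which is the naturality of $c^X$. The interchanger is invertible. It is natural in $X$ by the definition of a morphism, and in $Y$ by the naturality of $c^X$. Directly from the definitions, for all $z,z',w\in H$,
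\begin{equation}\label{eq:slide}
z(X*Y)z'=(zXw^{-1})*(wYz'),\qquad z\,\Sigma_{X,Y}\,z'=\Sigma_{zXw^{-1},\,wYz'} .
\end{equation}

Let $\cale$ be the $K$-graded category whose component $\cale_{(g,t)}$ consists of the transformations $t\Rightarrow g$.

\begin{lemma}\label{lem:crossed}
With the product $*$ and the action
\[
{}^yX=(a\trhd_2y)\,X\,y^{-1}\qquad(X\in\cale_a,\ y\in H),
\]
$\cale$ is a strict $(H,K)$-crossed monoidal category.
\end{lemma}

\begin{proof}
Let $X,Y,W$ have degrees $a=(g,t)$, $a'=(h,u)$ and $(k,v)$. Then $X*Y\colon tu\Rightarrow gh$ has degree $aa'$, and both bracketings of $X*Y*W$ equal $Xhk\circ tYk\circ tuW$. The unit is the identity transformation of $e$, and the action fixes it. We have ${}^yX\in\cale_{y\trhd_1a}$ by the definition of $\trhd_1$. Moreover ${}^eX=X$, and ${}^z({}^yX)={}^{zy}X$ by \eqref{eq:matched} for $(H,K)$. Finally, \eqref{eq:slide} with $w=a'\trhd_2y$ gives ${}^y(X*Y)={}^wX*{}^yY$. The same computations apply to morphisms.
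\end{proof}

For $X\in\cale_{(g,t)}$, the object $X_e$ lies in $\calc_t$, and the maps $c_{\omega,e}$ with $\omega\in\calc_e$ form a half-braiding on it. Since $G$ fixes the object $e$, we have $(X*Y)_e=X_eY_e$, with the half-braiding of Definition \ref{def:center}. We obtain a degree-preserving strict monoidal functor
\[
U\colon\cale\to\ZZ(\calc),\qquad X\mapsto X_e .
\]
To show that it is an equivalence, we need one lemma.

A \emph{module functor} $\calc_s\to\calc_{rs}$ is a functor $F$ with natural isomorphisms $m_{\nu,\omega}\colon F(\nu)\omega\to F(\nu\omega)$, for $\nu\in\calc_s$ and $\omega\in\calc_e$, such that $m_{\nu,\omega\omega'}=m_{\nu\omega,\omega'}(m_{\nu,\omega}\otimes\id)$. A \emph{module morphism} is a natural transformation that commutes with $m$. Each $\alpha\in\calc_r$ gives a module functor $L(\alpha)=\alpha\otimes-$ with $m=\id$.

\begin{lemma}\label{lem:module}
The functor $L$ is an equivalence from $\calc_r$ to the category of module functors $\calc_s\to\calc_{rs}$.
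\end{lemma}

\begin{proof}
Take $\zeta\in\calc_s$, $i$ and $\pi$ as in \eqref{eq:retract}. For a module morphism $\tau\colon L(\alpha)\to L(\alpha')$, put
\[
f=(\id\otimes\pi)(\tau_\zeta\otimes\id_{\zeta^\vee})(\id\otimes i)\colon\alpha\to\alpha'.
\]
If $\tau=L(f_0)$, then $f=f_0$, so $L$ is faithful. For $\nu\in\calc_s$ we have $\zeta^\vee\nu\in\calc_e$, and hence $\tau_\zeta\otimes\id_{\zeta^\vee\nu}=\tau_{\zeta\zeta^\vee\nu}$. By naturality,
\[
f\otimes\id_\nu=(\id\otimes\pi\otimes\id)\,\tau_{\zeta\zeta^\vee\nu}\,(\id\otimes i\otimes\id)=\tau_\nu ,
\]
so $L$ is full.

For any module functor $F$, the maps $m_{\zeta,\zeta^\vee\nu}$ form a module isomorphism $L(F(\zeta)\zeta^\vee)\cong F(\zeta\zeta^\vee\otimes-)$. The module morphisms $F(i\otimes-)$ and $F(\pi\otimes-)$ exhibit $F$ as a retract of the latter. Since $L$ is fully faithful and idempotents split in $\calc_r$, the essential image of $L$ is closed under retracts. It therefore contains $F$.
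\end{proof}

\begin{proposition}\label{prop:restriction}
The functor $U\colon\cale\to\ZZ(\calc)$ is an equivalence.
\end{proposition}

\begin{proof}
Fix a degree $(g,t)$. In this proof, $\nu\colon e\to s$ and $\mu\colon s\to s'$ denote arbitrary 1-cells.

Let $(\lambda,\beta)\in\ZZ(\calc)_{(g,t)}$. The functor $\nu\mapsto g(\nu)\lambda$ on $\calc_s$ is a module functor with $m_{\nu,\omega}=\id\otimes\beta_\omega$. Lemma \ref{lem:module} provides an object $X_s$ and a module isomorphism
\[
d_\nu\colon X_s\,\nu\to g(\nu)\,\lambda .
\]
The degree of $X_s$ is $(g\rhd_1s)ts^{-1}$, so it is a 1-cell $t\cdot s\to g\cdot s$. For $s=e$ we choose $X_e=\lambda$ and $d=\beta$. For fixed $\mu$, the maps $(\id\otimes d_\nu)^{-1}d_{\mu\nu}$ form a module isomorphism $L(X_{s'}\mu)\to L(g(\mu)X_s)$. Hence there is a unique isomorphism $c_\mu\colon X_{s'}\mu\to g(\mu)X_s$ with
\begin{equation}\label{eq:defc}
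(\id\otimes d_\nu)(c_\mu\otimes\id_\nu)=d_{\mu\nu}\qquad\text{for all }\nu.
\end{equation}
It is natural in $\mu$, because $d$ is natural and $L$ is faithful. Applying \eqref{eq:defc} twice shows that $(\id\otimes c_\mu)(c_{\mu'}\otimes\id)$ satisfies the equation defining $c_{\mu'\mu}$. Thus $X\in\cale_{(g,t)}$. Taking $s=e$ and $\nu=\one$ gives $c_{\mu,e}=d_\mu$, so $U(X)=(\lambda,\beta)$.

Now let $X,Y\in\cale_{(g,t)}$ and $f\colon U(X)\to U(Y)$. By \eqref{eq:mult}, and because $f$ commutes with the half-braidings, the maps $(c^Y_\nu)^{-1}(\id\otimes f)c^X_\nu$ form a module morphism $L(X_s)\to L(Y_s)$. Hence there is a unique $f_s$ with
\[
c^Y_\nu(f_s\otimes\id_\nu)=(\id\otimes f)c^X_\nu\qquad\text{for all }\nu.
\]
In particular $f_e=f$, and any morphism $X\to Y$ extending $f$ must have these components. It remains to show that $c^Y_\mu(f_{s'}\otimes\id)=(\id\otimes f_s)c^X_\mu$. Tensor both sides with $\id_\nu$ and compose with the isomorphism $\id\otimes c^Y_\nu$. By \eqref{eq:mult}, both become $(\id\otimes f)c^X_{\mu\nu}$. They are therefore equal, since $L$ is faithful.
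\end{proof}

In particular, an equality of parallel morphisms of $\cale$ can be checked on the components at $e$.

\begin{lemma}\label{lem:braiding}
The isomorphisms $b_{X,Y}=\Sigma_{{}^{\phi(\partial Y)}X,\,Y}$ make $\cale$ an $(H,K)$-braided monoidal category.
\end{lemma}

\begin{proof}
Let $X,Y,W$ have degrees $(g,t)$, $a'=(h,u)$ and $(k,v)$. By \eqref{eq:pq},
\[
{}^uX=pXu^{-1}\colon ptu^{-1}\Rightarrow q,\qquad {}^gY=qYg^{-1}\colon p\Rightarrow qhg^{-1}.
\]
So $b_{X,Y}$ is a natural isomorphism from ${}^uX*Y$ to $qY\circ pX={}^gY*X$, as required.

For $y\in H$, put $w=a'\trhd_2y$. Then $wu=\phi(y\trhd_1a')y$ by (M2), and \eqref{eq:slide} gives (B1):
\[
{}^yb_{X,Y}=\Sigma_{{}^{wu}X,\,{}^yY}=b_{{}^yX,\,{}^yY}.
\]

We check the other two axioms at $e$. Since $p,u\in\Gamma$, we have $c^{{}^uX}_{\nu,s}=c^X_{\nu,su}$. The 1-cell $Y_e$ has source $u^{-1}$, and $q|_{u^{-1}}=u^{-1}\rhd_2q=g$. Hence
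\[
(b_{X,Y})_e=c^X_{Y_e,e},\qquad ({}^gY)_e={}^g(Y_e).
\]
The components at $e$ of (B2) and (B3) are therefore
\[
c^{X*Y}_{W_e,e}=(c^X_{{}^h(W_e),e}\otimes\id)(\id\otimes c^Y_{W_e,e}),\qquad
c^X_{Y_eW_e,e}=(\id\otimes c^X_{W_e,e})(c^X_{Y_e,v}\otimes\id).
\]
The first equation is the definition of $X*Y$, and the second is \eqref{eq:mult}.
\end{proof}

Duals are constructed as in the ordinary Drinfeld center.

\begin{lemma}\label{lem:pivotal}
The category $\cale$ is rigid, and the families $\delta_X=(\delta_{X_s})_{s\in\Gamma}$ make it crossed pivotal.
\end{lemma}

\begin{proof}
A 2-functor preserves dualities, so we may identify $x(\nu^\vee)$ with $x(\nu)^\vee$ for $x\in H$. Then $x(\delta_\nu)=\delta_{x(\nu)}$ by \eqref{eq:pivotal}.

Given $X\colon x\Rightarrow x'$, put $\bar X_s=X_s^\vee$. For $\nu\colon s\to s'$, let $\bar c_\nu\colon X_{s'}^\vee\,x'(\nu)\to x(\nu)X_s^\vee$ be the mate of $c_\nu^{-1}$. This is the unique morphism satisfying either of the equivalent equations
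\begin{equation}\label{eq:mate}
\begin{aligned}
(\id\otimes\ev_{X_s})(\bar c_\nu\otimes\id)&=(\ev_{X_{s'}}\otimes\id)(\id\otimes c_\nu^{-1}),\\
(\id\otimes\bar c_\nu)(\coev_{X_{s'}}\otimes\id)&=(c_\nu^{-1}\otimes\id)(\id\otimes\coev_{X_s}).
\end{aligned}
\end{equation}
By uniqueness, $\bar c$ is natural and satisfies \eqref{eq:mult}. The naturality of $c$ with respect to $\ev_\nu$, together with \eqref{eq:mult}, gives $(\id\otimes\ev_{x(\nu)})(c_{\nu^\vee}^{-1}\otimes\id)=(\ev_{x'(\nu)}\otimes\id)(\id\otimes c_\nu)$. Combining this with \eqref{eq:mate} for $\nu^\vee$, we obtain
\[
\ev_{X_{s'}x(\nu)}(\bar c_{\nu^\vee}\otimes\id)
=(\ev_{X_s}\otimes\ev_{x(\nu)})(\id\otimes c_{\nu^\vee}^{-1}\otimes\id)
=\ev_{x'(\nu)X_s}(\id\otimes c_\nu).
\]
In other words, $\bar c_{\nu^\vee}=(c_\nu)^\vee$. Every 1-cell is isomorphic to a left dual, so $\bar c$ is invertible and $\bar X\colon x'\Rightarrow x$ is a transformation. Equations \eqref{eq:mate} say that $\ev\colon\bar X\circ X\to\id_x$ and $\coev\colon\id_{x'}\to X\circ\bar X$ are morphisms.

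Applying the construction twice gives $\bar{\bar c}_{\nu^{\vee\vee}}=(c_\nu)^{\vee\vee}$. Since $\bar{\bar c}$ is natural, and $\delta$ is natural and monoidal,
\[
(x'(\delta_\nu)\otimes\id)\,\bar{\bar c}_\nu\,(\delta_{X_{s'}}\otimes\id)
=(c_\nu)^{\vee\vee}\,\delta_{X_{s'}x(\nu)}
=(x'(\delta_\nu)\otimes\delta_{X_s})\,c_\nu .
\]
Cancelling $x'(\delta_\nu)$ shows that $\delta_X\colon X\to\bar{\bar X}$ is a morphism.

Now let $X\in\cale_a$ with $a=(g,t)$, and put $X^\vee=t^{-1}\bar Xg^{-1}\in\cale_{a^{-1}}$. Then
\[
X^\vee*X=t^{-1}(\bar X\circ X),\qquad X*X^\vee=(X\circ\bar X)g^{-1},\qquad X^{\vee\vee}=\bar{\bar X}.
\]
So $\ev_X=t^{-1}\ev$, $\coev_X=\coev\,g^{-1}$ and $\delta_X$ are morphisms of $\cale$. Their components at $e$ are the corresponding maps for $X_e$ in $\calc$. Checking at $e$, we find that the zigzag identities hold and that $\delta$ is natural and monoidal. The isomorphism $\delta_X$ makes $X^\vee$ a right dual as well.

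Finally, let $y\in H$ and $x=a\trhd_2y$. Under the identifications made at the start of the proof, $X\mapsto\bar X$ commutes with whiskering. Hence $({}^yX)^\vee$ and ${}^x(X^\vee)$ both equal $yt^{-1}\bar Xg^{-1}x^{-1}$, with the same evaluation $yt^{-1}\ev\,y^{-1}$. The identification of ${}^y(X^{\vee\vee})$ with $({}^yX)^{\vee\vee}$ is therefore the componentwise one, and
\[
({}^y\delta_X)_s=x(\delta_{X_{y^{-1}\cdot s}})=\delta_{x(X_{y^{-1}\cdot s})}=(\delta_{{}^yX})_s.\qedhere
\]
\end{proof}

We can now deduce Oikawa's theorem.

\begin{theorem}[{\cite[Theorem 4.8]{Oik}}]\label{thm:main}
Let $\calc$ be a non-singular $(G,\Gamma)$-crossed pivotal tensor category. Then $\ZZ(\calc)$, with the grading and product of Definition \ref{def:center}, is a $(G\bowtie\Gamma,G\times\Gamma)$-braided pivotal tensor category over the braided matched pair of Lemma \ref{lem:groups}.
\end{theorem}

\begin{proof}
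As explained after Definition \ref{def:center}, we may assume that $\calc$ is strict. By Lemmata \ref{lem:crossed}, \ref{lem:braiding} and \ref{lem:pivotal}, $\cale$ is an $(H,K)$-braided pivotal category. By Proposition \ref{prop:restriction} and Lemma \ref{lem:transport}, applied to a monoidal quasi-inverse of $U$, so is $\ZZ(\calc)$. Its pivotal structure is the one inherited from $\calc$, because $U(\delta_X)=\delta_{X_e}$.

The product of $\calc$ is biexact, so half-braidings pass to kernels and cokernels. Thus each $\ZZ(\calc)_{(g,t)}$ is a linear abelian category with an exact faithful functor to $\calc_t$, and is therefore locally finite. The endomorphisms of the unit are the scalars. Hence $\ZZ(\calc)$ is a tensor category.
\end{proof}

\begin{remark}
The structure can be read off on underlying objects. Let $\lambda=U(X)$ have degree $(g,t)$. An element $h\in G$ sends it to ${}^h\lambda$. An element $u\in\Gamma$ sends it to $X_u$, which is a retract of ${}^g\zeta\,\lambda\,\zeta^\vee$ for any $\zeta\in\calc_u$ of nonzero dimension, as in \cite{Oik,TV}. The braiding with an object $\mu$ of degree $(h,u)$ is the isomorphism $d_\mu\colon X_u\,\mu\to{}^g\mu\,\lambda$ from the proof of Proposition \ref{prop:restriction}.
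\end{remark}

\begin{thebibliography}{EGNO15}

\bibitem[BGM19]{BGM} E.~Bernaschini, C.~Galindo and M.~Mombelli. Group actions on 2-categories. \emph{Manuscripta Math.} 159 (2019), 81--115. arXiv:1702.02627.

\bibitem[BM99]{BM} E.~Beggs and S.~Majid. Quasitriangular and differential structures on bicrossproduct Hopf algebras. \emph{J. Algebra} 219 (1999), 682--727.

\bibitem[EGNO15]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik. \emph{Tensor Categories}. Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[Gal17]{Gal} C.~Galindo. Coherence for monoidal $G$-categories and braided $G$-crossed categories. \emph{J. Algebra} 487 (2017), 118--137.

\bibitem[GNN09]{GNN} S.~Gelaki, D.~Naidu and D.~Nikshych. Centers of graded fusion categories. \emph{Algebra Number Theory} 3 (2009), 959--990. arXiv:0905.3117.

\bibitem[JPR20]{JPR} C.~Jones, D.~Penneys and D.~Reutter. A 3-categorical perspective on $G$-crossed braided categories. arXiv:2009.00405.

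\bibitem[Kas95]{Kas} C.~Kassel. \emph{Quantum Groups}. Grad. Texts in Math. 155, Springer, 1995.

\bibitem[KZ18]{KZ} L.~Kong and H.~Zheng. The center functor is fully faithful. \emph{Adv. Math.} 339 (2018), 749--779. arXiv:1507.00503.

\bibitem[Mac98]{Mac} S.~Mac~Lane. \emph{Categories for the Working Mathematician}, second edition. Grad. Texts in Math. 5, Springer, 1998.

\bibitem[Nat16]{Nat} S.~Natale. Crossed actions of matched pairs of groups on tensor categories. \emph{Tohoku Math. J. (2)} 68 (2016), 377--405. arXiv:1405.6970.

\bibitem[Oik24]{Oik} M.~Oikawa. Center construction for group-crossed tensor categories. arXiv:2404.09972.

\bibitem[Tur00]{Tur} V.~Turaev. Homotopy field theory in dimension 3 and crossed group-categories. arXiv:math/0005291.

\bibitem[TV13]{TV} V.~Turaev and A.~Virelizier. On the graded center of graded categories. \emph{J. Pure Appl. Algebra} 217 (2013), 1895--1941. arXiv:1208.5696.

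\bibitem[Ver20]{Ver} D.~Verdon. Unitary pseudonatural transformations. arXiv:2004.12760.

\end{thebibliography}

\end{document}
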